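\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{conj}[theo]{{\sc Conjecture}}
\newtheorem{lem}[theo]{{\sc Lemma}}

\title[Complex zeros without ergodicity]{Complex zeros without ergodicity: all eigenfunctions of a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a polygon whose angles are neither all multiples of $\pi/4$ nor all multiples of $\pi/6$. We prove that the complex zeros of its Dirichlet or Neumann eigenfunctions obey Zelditch's limit formula $\frac{1}{\lambda_j}[Z_{\phi_j^{\C}}]\to\frac{i}{\pi}\ddbar|\im z|$. The formula holds along the entire sequence, and nothing is assumed about the billiard flow, which is often not ergodic. Among triangles there are exactly four exceptions. The proof replaces quantum ergodicity by diffraction at the vertices and Poincar\'e recurrence.
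\end{abstract}

\maketitle

\section{Introduction}

A central question about high frequency eigenfunctions is how their zeros are distributed. For real zeros little is known beyond volume bounds such as those of \cite{DF}. For complex zeros, Zelditch \cite{Z} found an exact law. On a real analytic manifold with ergodic geodesic flow, the zeros of the analytically continued eigenfunctions converge to an explicit current on the Grauert tube, after a subsequence of density zero is discarded. In \cite{Z} the removal of this subsequence is tied to quantum unique ergodicity, and the author asks what happens under other dynamical hypotheses and for boundary value problems.

In this article we answer these questions for polygons. Neither the exceptional subsequence nor ergodicity is needed. Apart from a crystallographic family, every polygon satisfies the law for all of its eigenfunctions.

We first fix notation. Let $P\subset\R^2$ be the interior of a simple polygon, and let
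$$\Delta\phi_j=\lambda_j^2\phi_j,\qquad \|\phi_j\|_{L^2}=1,\qquad\lambda_j\to\infty,$$
be any sequence of real Dirichlet or Neumann eigenfunctions of $\Delta=-\partial_1^2-\partial_2^2$. Each has a holomorphic extension $\phi_j^{\C}$ to the tube
$$P_{\C}=\{z=x+iy:\ x\in P,\ |y|<\tfrac1{100}\dist(x,\partial P)\}.$$
The constant $\frac1{100}$ is chosen for convenience. The current of integration over the complex zeros is $[Z_{\phi_j^\C}]=\frac i\pi\ddbar\log|\phi_j^\C|$. Our main result is:

\begin{theo}\label{POLY}
Suppose that the angles of $P$ are not all multiples of $\pi/4$, and are not all multiples of $\pi/6$. Then, along the whole sequence,
\begin{equation}\label{LAW}
\frac1{\lambda_j}\log|\phi_j^\C|\to|y|\ \ \text{in } L^1_{\rm loc},\qquad
\frac1{\lambda_j}[Z_{\phi_j^\C}]\to\frac i\pi\ddbar|y|\ \ \text{weakly},
\end{equation}
on $P_\C$.
\end{theo}

The theorem covers every polygon with an irrational angle, with no Diophantine condition. It also covers rational polygons such as the regular pentagon, whose phase space is foliated by invariant surfaces. Their complex zeros nevertheless follow the law derived for ergodic systems. For triangles the answer is complete.

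\begin{cor}\label{TRI}
Every sequence of Dirichlet (or Neumann) eigenfunctions of a triangle satisfies \eqref{LAW} if and only if its angles are not
$$(\tfrac\pi3,\tfrac\pi3,\tfrac\pi3),\qquad(\tfrac\pi2,\tfrac\pi4,\tfrac\pi4),\qquad(\tfrac\pi2,\tfrac\pi3,\tfrac\pi6),\qquad(\tfrac{2\pi}3,\tfrac\pi6,\tfrac\pi6).$$
\end{cor}

The natural setting for the proof is a closed, connected, oriented flat surface $X$ with a nonempty finite set $\Sigma$ of cone points, which we call vertices. We use the Friedrichs Laplacian. The tube $X_\C$ consists of the $(x,y)\in T(X\setminus\Sigma)$ with $|y|<\frac1{100}\dist(x,\Sigma)$, with coordinates $z=x+iy$ in flat charts. Parallel transport defines the holonomy group $H\subset SO(2)$. If $H$ is finite, $X$ has a connected cyclic cover $Y$, branched over $\Sigma$, with trivial holonomy. Developing closed loops of $Y$ into the plane gives a group of periods $\Lambda\subset\R^2$.

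\begin{theo}\label{FLAT}
Let $\{\phi_j\}$ be any sequence of real normalized eigenfunctions on $X$ with $\lambda_j\to\infty$.
\begin{enumerate}
\item If $|H|\notin\{1,2,3,4,6\}$, in particular if $H$ is infinite, then \eqref{LAW} holds on $X_\C$.
\item If $H$ is finite and \eqref{LAW} fails, there are $c>0$ and $\xi_k\in\R^2$ with $|\xi_k|\to\infty$ such that
\begin{equation}\label{DIO}
\dist(\xi_k\cdot v,\,2\pi\Z)\le C_v\exp(-c|\xi_k|^{1/21})\qquad\text{for every } v\in\Lambda .
\end{equation}
\end{enumerate}
\end{theo}

So the only obstruction is a plane wave which closes up on $Y$ to extremely high accuracy. For real zeros we obtain a one-sided bound which has the form of Zelditch's equidistribution conjecture \cite{Z}.

\begin{cor}\label{REAL}
In the setting of Theorem \ref{POLY}, for $0\le f\in C_c^\infty(P)$,
$$\limsup_{j\to\infty}\frac1{\lambda_j}\int_{\{\phi_j=0\}}f\,d\mathcal H^1\le\frac12\int_Pf\,dx .$$
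\end{cor}

\subsection{Discussion and outline of the proof}

Let $u$ be the upper semicontinuous regularization of $\limsup_j\lambda_j^{-1}\log|\phi_j^\C|$. It is plurisubharmonic or identically $-\infty$, and $u\le|y|$. We call a unit vector $(x,\omega)$ over $X\setminus\Sigma$ {\it free} if $u(x+is\omega)<s$ for small $s>0$. The set $F$ of free vectors is open and is a union of geodesics of $X\setminus\Sigma$. It is the part of phase space where the sequence is exponentially small. To prove \eqref{LAW} we must show that $F$ is empty.

Near a vertex $p$ of angle $\beta$ we use polar coordinates $(r,\vartheta)$, and regard $\phi_j$ as a $\beta$-periodic function of $\vartheta\in\R$. We call $p$ {\it transparent} if there are $\delta>0$ and real solutions $\phi_j^\flat$ of $\Delta\phi_j^\flat=\lambda_j^2\phi_j^\flat$ on $\R^2$, bounded by a power of $\lambda_j$, such that for each fixed $\Theta$,
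\begin{equation}\label{TRANSP}
\phi_j(r,\vartheta)=\phi_j^\flat(r\cos\vartheta,r\sin\vartheta)+O(e^{-\delta\lambda_j})\qquad(0<r<\delta,\ |\vartheta|\le\Theta).
\end{equation}
Otherwise $p$ is {\it opaque}. Thus the sequence is not diffracted by a transparent vertex. The first lemma says that diffraction cannot be switched off in one direction without being switched off in all.

\begin{lem}\label{ANTI}
If two rays $\vartheta=\vartheta_0$ and $\vartheta=\vartheta_0+\pi$ at $p$ are free, then $p$ is transparent.
\end{lem}

Poincar\'e recurrence produces such pairs of rays from any open set of free vectors. It is the only dynamical input in the next lemma.

\begin{lem}\label{ALL}
If $F\ne\emptyset$, then every vertex is transparent.
\end{lem}

Once the vertices are invisible, the eigenfunctions behave as they would on a smooth flat surface with holonomy $H$. The last two lemmas exploit this.

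\begin{lem}\label{INF}
If every vertex is transparent and $H$ is infinite, then $F=\emptyset$.
\end{lem}

\begin{lem}\label{FIN}
If every vertex is transparent and $H$ is trivial, then there are $\xi_j\in\R^2$ with $|\xi_j|\sim\lambda_j$ satisfying \eqref{DIO}.
\end{lem}

We now compare these results with earlier work. The passage from plurisubharmonic limits to zeros is that of \cite{NV,SZ,Z}. The limit formula for a full sequence follows from quantum unique ergodicity for Hecke forms \cite{L}. On analytic negatively curved surfaces it can be deduced from the full support theorem of Dyatlov--Jin--Nonnenmacher \cite{DJN}, which relies on hyperbolicity; see \cite{N} for a recent survey. Generic polygons are ergodic \cite{KMS}, hence quantum ergodic \cite{ZZ}, but this only concerns subsequences of density one. The same is true of the equidistribution in position for rational polygons \cite{MR}. For all eigenfunctions, Hassell--Hillairet--Marzuola \cite{HHM} bound the mass near the vertices from below. Full equidistribution of mass is not expected, because of the superscars of Bogomolny--Schmit \cite{BS}.

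Several ideas are borrowed. The computation behind Lemma \ref{ANTI} goes back to the scattering matrix of a cone in Cheeger--Taylor \cite{CT}. Its use is an instance of antilocality \cite{SG}, and is close in spirit to the principle that corners always scatter \cite{BPS}. In Lemma \ref{INF}, the shearing argument is familiar from unipotent flows, and its use for strips in polygons is related to \cite{GKT,HHM}. The treatment of closed geodesics there is that of Burq--Zworski \cite{BZ}.

\subsection{A conjecture on the rate}

We do not prove Zelditch's conjecture on real zeros, and our method says nothing about manifolds without singular points. It also gives no rate. Since diffraction is an effect of polynomial size, we expect the following.

\begin{conj}
For almost every polygon, the first convergence in \eqref{LAW} holds with an error $O(\lambda_j^{-c})$ for some $c>0$.
\end{conj}

\section{Analytic continuation to a tube}\label{AC}

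In this section we collect the local estimates and the basic properties of $F$. We often drop the index $j$. Positive constants $c,C$ may change from line to line, and $\omega_t=(\cos t,\sin t)$.

\subsection{Bessel expansions}

We use the following classical bounds, uniform in $\nu\ge0$ (see \cite{O,W}):
\begin{gather}
|J_\nu(z)|\le e^{|\im z|}\min\{1,(e|z|/2\nu)^\nu\},\label{B1}\\
\int_0^xJ_\nu(t)^2t\,dt\le Cx,\qquad \int_0^xJ_\nu(t)^2t\,dt\ge cx\ \ \text{ if } x\ge\max(2\nu,1).\label{B2}
\end{gather}
Moreover $J_\nu$ is positive and increasing on $(0,\nu]$, and
\begin{equation}\label{B3}
J_\nu(x)\ge(x/3\nu)^\nu\qquad(\nu\ge1,\ 0<x\le\nu/2).
\end{equation}
The last bound follows from the product formula over the zeros $j_{\nu,k}>\nu$, for which $\sum_k j_{\nu,k}^{-2}=1/(4\nu+4)$.

A bounded solution of $\Delta w=\lambda^2w$ on a cone of angle $\beta$ and radius $R$ has an expansion
\begin{equation}\label{EXP}
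w=\sum_{\nu\in(2\pi/\beta)\Z}c_\nu J_{|\nu|}(\lambda r)e^{i\nu\vartheta}.
\end{equation}

\begin{lem}\label{LOCAL}
Let $\|w\|_{L^2}\le1$ and $\lambda R\ge2$. With constants depending on $\beta,R$:
\begin{enumerate}
\item $\sum_{|\nu|\le\lambda R/2}|c_\nu|^2\le C\lambda$.
\item The terms with $|\nu|>\lambda R/2$ contribute $O(e^{-c\lambda})$ for complex $|r|\le R/100$ and real $\vartheta$. If $\beta=2\pi$, the same holds on the ball $|z|\le R/100$ of $\C^2$.
\item $\int_{r\le r_1}|w|^2\le Cr_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from orthogonality and \eqref{B2}. For $|\nu|>\lambda R/2$, integrating \eqref{B3} over $R/5\le r\le R/4$ gives $|c_\nu|\le C(15|\nu|/\lambda R)^{|\nu|}$. By \eqref{B1} the corresponding term is $O(2^{-|\nu|})$. In the disc, use instead the bound $(\lambda|z|/\sqrt2)^{|\nu|}e^{\lambda|z|}/|\nu|!$, which the power series gives for the extension of $J_{|\nu|}(\lambda r)e^{i\nu\vartheta}$. This proves (2). For (3), apply \eqref{B2} to the modes $|\nu|\le\lambda R/2$ and monotonicity of $J_{|\nu|}$ to the others.
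\end{proof}

In a disc, the low modes form a superposition of plane waves. Thus, for $|z|\le R/100$,
\begin{equation}\label{HERG}
w^\C(z)=\int_0^{2\pi}e^{i\lambda z\cdot\omega_t}f(t)\,dt+O(e^{-c\lambda}),\qquad\|f\|_{L^2}^2\le C\lambda ,
\end{equation}
and in particular
\begin{equation}\label{UP}
|w^\C(z)|\le C\lambda^{1/2}e^{\lambda|\im z|}.
\end{equation}
The operator $W=\lambda^{-1}(-i\partial_1+\partial_2)$ multiplies $e^{i\lambda x\cdot\omega_t}$ by $e^{it}$. On solutions it is invertible, with $W^{-1}=\lambda^{-1}(-i\partial_1-\partial_2)$, and it shifts the index in \eqref{EXP}. Hence
\begin{equation}\label{SHIFT}
|W^kw(0)|=|c_{-k}|\le C\lambda^{1/2}\qquad(|k|\le\lambda R/2).
\end{equation}

\subsection{The free set}

By \eqref{UP}, $u\le|y|$. The free set is defined in the same way for any polynomially bounded sequence of real solutions on a flat open set, such as $\{\phi_j^\flat\}$.

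\begin{lem}\label{FREE}
Freeness does not depend on $s$. The set $F$ is open, is invariant under $\omega\mapsto-\omega$, and is a union of geodesics of $X\setminus\Sigma$. It is unchanged on an open set if we add solutions of size $O(e^{-c\lambda_j})$ there. If $(x,\omega)\in F$, then for some $c>0$ and all large $j$,
\begin{equation}\label{HART}
|\phi_j^\C(z)|\le e^{\lambda_j(|\im z|-c)}\quad\text{ in a fixed neighborhood of } x+is\omega .
\end{equation}
\end{lem}

\begin{proof}
Along a geodesic $\gamma$, the function $t+is\mapsto u(\gamma(t)+is\dot\gamma(t))-s$ is subharmonic and nonpositive on the connected domain $0<s<\frac1{100}\dist(\gamma(t),\Sigma)$. So it vanishes either everywhere or nowhere. Openness follows from semicontinuity, and symmetry from the reality of $\phi_j$. Hartogs' lemma \cite[Theorem 4.1.9]{H1} gives \eqref{HART}. Stability follows from \eqref{UP} applied to the added solutions.
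\end{proof}

Consequently, near a transparent vertex, $F$ is the pull-back of the free set $F^\flat$ of $\{\phi_j^\flat\}$ under the developing map $(r,\vartheta)\mapsto r\omega_\vartheta$. The set $F^\flat$ is a union of complete lines, including lines through the origin.

After passing to a subsequence, $\{\phi_j\}$ has a semiclassical measure $\mu$ on the unit tangent bundle of $X\setminus\Sigma$. It is finite and locally invariant under the geodesic flow \cite[Chapter 5]{Zw}. By Lemma \ref{LOCAL}(3), $\mu\ne0$.

\begin{lem}\label{SUPP}
$F\cap\supp\mu=\emptyset$.
\end{lem}

\begin{proof}
Let $(x_0,\omega_{\theta_0})\in F$, and let $\chi$ be a cutoff to a small interval around $\theta_0$. By \eqref{HART} and symmetry, the function
$$(\lambda s)^{1/2}e^{-\lambda s}\int\chi(\theta)\,\phi^\C(x-is\omega_\theta)\,d\theta$$
is exponentially small for $x$ near $x_0$. By \eqref{HERG} it equals $\int e^{i\lambda x\cdot\omega_t}b_\lambda(t)f(t)\,dt$ up to a negligible error, where $b_\lambda\to\sqrt{2\pi}\,\chi$ in $C^\infty$. The wave $\int e^{i\lambda x\cdot\omega_t}f\,dt$ is uniformly bounded in $L^2$ on unit balls, and we have applied to it a semiclassical Fourier multiplier. Hence $\int a(x)\chi^2\,d\mu=0$ for every cutoff $a$ supported near $x_0$.
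\end{proof}

\subsection{Examples}\label{EX}

The first three triangles in Corollary \ref{TRI} are fundamental domains of affine reflection groups. Let $G$ be the finite linear part of such a group, and let $\xi$ be a vector of the dual lattice lying on no mirror. The sums $\sum_{g\in G}\pm e^{in\,g\xi\cdot x}$, with trivial or alternating signs, give Neumann or Dirichlet eigenfunctions. The fourth triangle is two copies of the third, and inherits these eigenfunctions by reflection. (See \cite{Mc} for polygons with trigonometric eigenfunctions.) As $n\to\infty$, the normalized logarithm converges to $\max_g(-g\xi\cdot y)/|\xi|$. So the zeros condense on real hypersurfaces, and both limits in \eqref{LAW} fail.

\section{Proof of Lemma \ref{ANTI}}

\begin{proof}
Expand $\phi$ at $p$ as in \eqref{EXP}. Since $\phi$ is real, $c_{-\nu}=\overline{c_\nu}$. Let $\Phi(r,\vartheta)$ be the sum of the terms with $|\nu|\le\lambda R/2$. For real $\vartheta$, the function $e^{i\lambda r}\Phi(r,\vartheta)$ is holomorphic in $\im r>0$ and bounded there by $C\lambda$, by \eqref{B1} and Lemma \ref{LOCAL}(1).

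Suppose the ray at angle $\vartheta_1$ is free. A point with $r$ slightly above the positive axis represents $z=r\omega_\vartheta$. By \eqref{HART} and Lemma \ref{LOCAL}(2), $e^{i\lambda r}\Phi$ is $O(e^{-c\lambda})$ for $r$ in a fixed disc and $\vartheta$ near $\vartheta_1$. By the two constants theorem, it is exponentially small at $r=i$ as well. That is,
$$g(\vartheta):=\sum_{|\nu|\le\lambda R/2}b_\nu e^{i\pi|\nu|/2}e^{i\nu\vartheta},\qquad b_\nu=c_\nu I_{|\nu|}(\lambda)e^{-\lambda},$$
is $O(e^{-c\lambda})$ near $\vartheta_1$.

By hypothesis this applies to $\vartheta_1=\vartheta_0$ and to $\vartheta_1=\vartheta_0+\pi$. Since $b_{-\nu}=\overline{b_\nu}$, the terms with $\nu\le0$ cancel in the difference
\begin{equation}\label{KEY}
g(\vartheta+\pi)-\overline{g(\vartheta)}=2i\sum_{0<\nu\le\lambda R/2}\sin(\pi\nu)\,e^{i\pi\nu/2}\,b_\nu\,e^{i\nu\vartheta}.
\end{equation}
The right side is a polynomial in $\zeta=e^{2\pi i\vartheta/\beta}$. It is bounded by $C\lambda$ on the unit circle and is exponentially small on a fixed arc. By the two constants theorem it is $O(e^{-c\lambda})$ on $|\zeta|=\frac12$. Cauchy's inequality gives
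$$|b_\nu\sin\pi\nu|\le C2^{\beta\nu/2\pi}e^{-c\lambda}.$$
The term of index $\lfloor\lambda/2\rfloor$ in the power series of $I_\nu$ shows that $I_\nu(\lambda)\ge c\lambda^{-1}2^{-\nu}e^\lambda$ for $0\le\nu\le\lambda/4$. Therefore there are $c_1,\delta_1>0$ such that, for large $\lambda$,
\begin{equation}\label{COEF}
|c_\nu\sin\pi\nu|\le e^{-2c_1\lambda}\qquad(|\nu|\le\delta_1\lambda).
\end{equation}

Let $\mathcal N$ be the set of $\nu$ with $|\nu|\le\delta_1\lambda$ which lie within $e^{-c_1\lambda}$ of an integer $n(\nu)$. Put
$$\phi^\flat=\sum_{\nu\in\mathcal N}c_\nu J_{|n(\nu)|}(\lambda r)e^{in(\nu)\vartheta}.$$
This is a real, polynomially bounded solution on $\R^2$. We compare it with \eqref{EXP} for $r\le\min(\delta_1/e,R/100)$. The terms with $|\nu|>\delta_1\lambda$ are negligible by \eqref{B1} and Lemma \ref{LOCAL}. The remaining terms outside $\mathcal N$ are negligible by \eqref{COEF}. For large $\lambda$, each $\nu\in\mathcal N$ is zero or has $|\nu|\ge\frac12$. Schl\"afli's integral shows that $\partial_\nu J_\nu(x)$ is bounded for $\nu\ge\frac12$ and $x>0$. So replacing $\nu$ by $n(\nu)$ costs an exponentially small error when $|\vartheta|\le\Theta$. This proves \eqref{TRANSP}.
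\end{proof}

\section{Proof of Lemma \ref{ALL}}

Fix $r_0>0$ so that the balls of radius $10r_0$ around the vertices are disjoint embedded cones, and so that $10r_0<\delta$ at each transparent vertex. Given a unit vector $\rho$, let $\rho(s,\alpha)$ be obtained by parallel transport of $\rho$ for a signed distance $s$ along the normal geodesic, followed by rotation through the angle $\alpha$. It is defined unless the normal segment meets $\Sigma$.

Let $\gamma$ be a geodesic of $X\setminus\Sigma$. A pair $(t,s)$ with $|s|<r_0$ is a {\it hit} if the normal geodesic at $\gamma(t)$ reaches a vertex at signed distance $s$. The hit is {\it opaque} if that vertex is. A compact time interval contains finitely many hits, and a hit persists under small perturbations of $\gamma$.

\begin{lem}\label{SLIDE}
Let $s(t)=s_0+t\tan\alpha$ satisfy $|s(t)|<r_0$ on $[a,b]$. Suppose that no opaque hit lies in the closed region between the graph of $s$ over $[a,b]$ and the $t$-axis. Then $\rho_t=\dot\gamma(t)(s(t),\alpha)$ is defined for all but finitely many $t\in[a,b]$, and these vectors are either all free or all not free.
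\end{lem}

\begin{proof}
Between the exceptional times, $\rho_t$ moves along a geodesic, and Lemma \ref{FREE} applies. At an exceptional time the normal segment meets a transparent vertex. Develop a neighborhood of that vertex into the plane. The images of $\rho_t$, just before and just after, are tangent to one straight line. Since $F$ is the pull-back of $F^\flat$, which is a union of lines, freeness does not change.
\end{proof}

We call $\rho$ {\it recurrent} if its geodesic is defined for all time and returns arbitrarily close to $\rho$ at arbitrarily large positive times. The vectors whose geodesics meet $\Sigma$ have Liouville measure zero. By Poincar\'e's theorem, recurrent vectors are therefore dense.

\begin{proof}[Proof of Lemma \ref{ALL}]
{\it Step 1: no free geodesic ends at an opaque vertex.} Suppose the geodesic of $\rho\in F$ does. Choose $0<\epsilon<r_0$ and a neighborhood $U$ of $\rho$ such that $\rho'(s,\alpha)$ is defined and free whenever $\rho'\in U$ and $|s|,|\alpha|\le\epsilon$. Take a recurrent $\rho'\in U$ so close to $\rho$ that its geodesic $\gamma$ has an opaque hit $(t_1,s_1)$ with $t_1>0$ and $0<|s_1|<\epsilon/2$. By symmetry we may assume $s_1>0$. Choose $T>t_1$ with $\dot\gamma(T)\in U$.

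Among the opaque hits with $0\le t\le T$ and $s>0$, take those with least $s$, and let $(t_*,s_*)$ be the earliest of them. Then $0<t_*<T$. Draw a line $s(t)$ through $(t_*,s_*)$ with a very small negative slope. It satisfies $0<s(t)<\epsilon$ on $[0,T]$, and all other opaque hits with $s>0$ lie strictly above it. The vectors $\rho_0$ and $\rho_T$ are free. Apply Lemma \ref{SLIDE} on each side of $t_*$. It shows that the incoming and outgoing rays of this line at the vertex are both free. They make the angle $\pi$ on the side facing $\gamma$. By Lemma \ref{ANTI} the vertex is transparent, a contradiction.

\smallskip
{\it Step 2: the geodesic of a recurrent free vector $\rho$ has no opaque hit.} Suppose it has one, say with $s>0$. By recurrence it has opaque hits $(t_n,s_n)$ with $t_n\to\infty$ and $s_n\to s$. Fix $n$ so large that $\rho(0,\alpha)\in F$ whenever $0\le\tan\alpha\le s_n/t_n$. Among the opaque hits with $0<t\le t_n$ and $s>0$, take those with least ratio $s/t$, and let $(t_*,s_*)$ be the earliest. Lemma \ref{SLIDE} applies to $s(t)=ts_*/t_*$ on $[0,b]$ for every $b<t_*$. It produces a free geodesic ending at an opaque vertex, contrary to Step 1.

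\smallskip
{\it Step 3: the closure $\overline F$ is invariant under parallel transport in $X\setminus\Sigma$.} Let $\rho$ be recurrent and free, with $\dot\gamma(T_n)\to\rho$ and $T_n\to\infty$. Let $|s|<r_0$ be such that $\rho(s,0)$ is defined, and put $\tan\alpha_n=s/T_n$. For large $n$, $\rho(0,\alpha_n)$ is free. By Step 2 and Lemma \ref{SLIDE}, so is $\dot\gamma(T_n)(s,\alpha_n)$. Hence $\rho(s,0)\in\overline F$. By density the same holds for all $\rho\in\overline F$. Thus $\overline F$ is locally invariant under translations normal to $\rho$, as well as along $\rho$, and the claim follows.

\smallskip
Now suppose that $F\neq\emptyset$ and that $p$ is opaque. Transport a vector of $\overline F$ to the circle of radius $r_0/2$ about $p$, and then around the circle until it is tangent to it. Its geodesic has an opaque hit at time $0$. So the geodesics of nearby recurrent free vectors have opaque hits, contrary to Step 2.
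\end{proof}

\section{Proof of Lemma \ref{INF}}

Assume that every vertex is transparent. Pass to a subsequence along which $\phi_j$, and each $\phi_j^\flat$ on the disc of radius $\delta$, have semiclassical measures. This can only enlarge $F$. We will prove:

\begin{lem}\label{PAR}
The set $\supp\mu$ is invariant under parallel transport in $X\setminus\Sigma$.
\end{lem}

If $H$ is infinite, it is dense in $SO(2)$. Since $\mu\ne0$, Lemma \ref{PAR} then shows that $\mu$ has full support. By Lemma \ref{SUPP}, $F=\emptyset$, which is Lemma \ref{INF}.

\subsection{Euclidean models}

To each unit vector $\rho$ over $x\notin\Sigma$ we attach a sequence of solutions on the disc of radius $2r_0$ in $\R^2$, with $\rho$ placed at the origin along the first axis. If $\dist(x,\Sigma)>3r_0$, we pull back $\phi_j$ by the exponential map. Otherwise we compose $\phi_j^\flat$ with the appropriate Euclidean motion. By \eqref{TRANSP}, the models of nearby vectors agree on their overlap up to exponentially small errors.

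Let $A_\rho$ be the set of $(s,\alpha)$, with $|s|<r_0$ and $|\alpha|<\pi/4$, such that the vector $\omega_\alpha$ at the point $(0,s)$ lies in the support of the semiclassical measure of the model. When $\rho(s,\alpha)$ is defined, this means that $\rho(s,\alpha)\in\supp\mu$. The condition $(s,\alpha)\in A_\rho$ is closed in $(\rho,s,\alpha)$.

Extend the geodesic flow through the vertices by leaving the angle $\pi$ on the left, and call the resulting flow $G^t$. It preserves $\mu$. Indeed, near a vertex it is one-to-one and covers the Euclidean flow, while $\mu$ is the pull-back of the invariant measure of $\{\phi_j^\flat\}$. The models along an orbit fit together on a Euclidean strip, where their measure is invariant under straight line motion. Hence
\begin{equation}\label{SHEAR}
(s,\alpha)\in A_\rho\iff(s+T\tan\alpha,\alpha)\in A_{G^T\rho},
\end{equation}
provided that $|s|<r_0$ and $|s+T\tan\alpha|<r_0$.

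\subsection{Proof of Lemma \ref{PAR}}

\begin{proof}
By closedness and flow invariance, it suffices to show that for $\mu$-almost every $\rho$,
\begin{equation}\label{GOAL}
(s,0)\in A_\rho\quad\text{ for all }|s|<r_0 .
\end{equation}
By Birkhoff's theorem, almost every $\rho$ visits each member of a countable base of its neighborhoods with positive limiting frequency, in both time directions. For such $\rho$, and any sequence $|\tau_k|\to\infty$, there are times $T_k$ with $T_k/\tau_k\to1$ and $G^{T_k}\rho\to\rho$. Fix such a $\rho\in\supp\mu$.

Suppose first that $A_\rho$ contains points $(s_k,\alpha_k)\to(0,0)$ with $\alpha_k\ne0$. Given $0<|s|<r_0$, take $\tau_k=s/\tan\alpha_k$. By \eqref{SHEAR}, $(s_k+T_k\tan\alpha_k,\alpha_k)\in A_{G^{T_k}\rho}$. In the limit we get $(s,0)\in A_\rho$.

Otherwise $A_\rho\subset\{\alpha=0\}$ near $(0,0)$. The returns of $\rho$ lie in $\supp\mu$, so close returns are parallel to $\rho$. After adjusting the times slightly, $G^{T_k}\rho=\rho(s_k,0)$ with $s_k\to0$ and $T_k\to\infty$. By \eqref{SHEAR}, the set $\{s:(s,0)\in A_\rho\}$ is invariant under translation by $\pm s_k$ inside $(-r_0,r_0)$. If $s_k\neq0$ infinitely often, this gives \eqref{GOAL}.

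There remains the case $G^T\rho=\rho$ with $T>0$. Patching the models with a partition of unity gives functions $w_j$ on the cylinder $(\R/T\Z)\times I'$, where $I'=(-r_0,r_0)$. They are bounded in $L^2$, and $(\Delta-\lambda_j^2)w_j\to0$ in $L^2$. Suppose that $(s_1,0)\notin A_\rho$. The whole closed line at height $s_1$ then avoids the support of the measure. So there are an interval $J\ni s_1$ and a cutoff $\chi$ supported near $1$, with $\chi(1)=1$, such that $\tilde w_j=\chi(-i\partial_t/\lambda_j)w_j$ tends to $0$ in $L^2((\R/T\Z)\times J)$.

Let $I\Subset I'$ be an interval containing $0$ and $J$. For each $\eta>0$ there is $C_\eta$ such that, for all real $\tau$,
\begin{equation}\label{ODE}
\|f\|_{L^2(I)}\le C_\eta\big(\|f\|_{L^2(J)}+\|f''+\tau f\|_{L^2(I')}\big)+\eta\|f\|_{L^2(I')} .
\end{equation}
For $\tau\le-\tau_0$ with $\tau_0$ large, this follows by integrating by parts against a cutoff. For $\tau\ge-\tau_0$ it follows by variation of constants, because the norms on $I'$ and on $J$ of solutions of $f''+\tau f=0$ are uniformly comparable.

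Apply \eqref{ODE} to each Fourier mode of $\tilde w_j$ in $t$, and sum the squares. Letting $j\to\infty$ and then $\eta\to0$, we find that $\tilde w_j\to0$ in $L^2((\R/T\Z)\times I)$. This contradicts $(0,0)\in A_\rho$, and \eqref{GOAL} is proved.
\end{proof}

\section{Proof of Lemma \ref{FIN}}

In this section $H$ is trivial, so that $\partial_1,\partial_2$ and $W$ are globally defined on $X\setminus\Sigma$. When the vertices are transparent, the functions $W^k\phi$ are very accurate quasimodes. There is too little room in the spectrum for them to be independent, and a linear relation among them produces a plane wave.

\subsection{A multiplicity bound}

Let $\Pi$ be the spectral projection of $\Delta$ onto $[\lambda^2-1,\lambda^2+1]$.

\begin{lem}\label{MULT}
$\operatorname{rank}\Pi\le C\lambda^{20/21}$ for large $\lambda$.
\end{lem}

\begin{proof}
Put $T=\lambda^{1/21}$, $\varrho=T^{-2}$ and $r=T^{-7}=\lambda^{-1/3}$. By Lemma \ref{LOCAL}(3), there is $R_1>0$ such that each high frequency eigenfunction has at least half of its mass at distance more than $2R_1$ from $\Sigma$. Let $X_0=\{\dist(x,\Sigma)\ge R_1\}$. Fix a smooth real function $a$, supported in the unit disc, with $\|a\|_{L^2}=1$. For $x\in X_0$ and $\xi\in\R^2$ define
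$$g_{x,\xi}(x+y)=r^{-1}a(y/r)e^{i\xi\cdot y}.$$
For a normalized eigenfunction $e$ in the range of $\Pi$, Plancherel's theorem gives
$$\int_{X_0}\!\int|\langle e,g_{x,\xi}\rangle|^2d\xi\,dx\ge c,\qquad
\int_{X_0}\!\int(|\xi|^2-\lambda^2)^2|\langle e,g_{x,\xi}\rangle|^2d\xi\,dx\le C\lambda^2r^{-2}.$$
So the first bound persists, with $c/2$ in place of $c$, on the shell $\big||\xi|-\lambda\big|\le A/r$ for a large fixed $A$. Summing over an orthonormal basis,
\begin{equation}\label{TRACE}
\operatorname{rank}\Pi\le C\int_{X_0}\int_{||\xi|-\lambda|\le A/r}\|\Pi g_{x,\xi}\|^2\,d\xi\,dx .
\end{equation}

Use coordinates $(t,s)$ centered at $x$, with $t$ in the direction of $\xi$. Suppose that the rectangle $Q=[-r,L]\times[-r,r]$ embeds in $X\setminus\Sigma$, where $2r\le L\le\lambda r^2$. We claim that
\begin{equation}\label{BEAM}
\|\Pi g_{x,\xi}\|^2\le Cr/L .
\end{equation}
Write $g_{x,\xi}=e^{i\lambda t}g_0$, and put $\psi=\chi(t/L)\int_{-\infty}^tg_0\,dt'$, where $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. Then $\psi$ is supported in $Q$, and
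$$\psi=O(1),\qquad\Delta\psi=O(r^{-2}),\qquad\partial_t\psi=g_0+O(L^{-1}).$$
Therefore $(\Delta-\lambda^2)(e^{i\lambda t}\psi)=-2i\lambda g_{x,\xi}+O(\lambda/L)$ on $Q$. Since $\|\Pi(\Delta-\lambda^2)\|\le1$ and $Q$ has area $O(rL)$, we obtain \eqref{BEAM}.

A small fixed $L$ is always allowed. We show that $L=T$ is allowed outside a set of pairs $(x,\xi/|\xi|)$ of measure $O(T^{-1})$. By invariance of Liouville measure, the rays passing within $2\varrho$ of $\Sigma$ before time $T+1$ have measure $O(T\varrho)=O(T^{-1})$.

For any other ray, the $\varrho$-neighborhood of the segment is immersed in $X\setminus\Sigma$. Suppose that two points of $Q$ have the same image. As the holonomy is trivial, we may translate both until the first is the origin. We obtain a vector $v\neq0$, within $2r$ of the ray, whose image is $x$. Then $c\le|v|\le T+1$, where $c$ is a lower bound for the injectivity radius on $X_0$.

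For fixed $x$, two such vectors $v,v'$ with $|v-v'|<\varrho/2$ lie in one immersed strip and both map to $x$, so they coincide. Hence there are $O(T^2\varrho^{-2})$ of them. Each accounts for an arc of directions of length $O(r)$, and the total is $O(T^{-1})$.

The shell in \eqref{TRACE} has area $O(\lambda/r)$. So \eqref{BEAM} gives $\operatorname{rank}\Pi\le C\lambda/T$.
\end{proof}

\subsection{Construction of the plane wave}

\begin{proof}[Proof of Lemma \ref{FIN}]
Let $D=\lceil C\lambda^{20/21}\rceil\ge\operatorname{rank}\Pi$. All cone angles are multiples of $2\pi$, so $\phi^\flat$ pulls back to a single-valued function near each vertex. Let $\chi$ be a cutoff equal to $1$ within $\delta/4$ of $\Sigma$ and supported within $\delta/2$ of $\Sigma$. For a polynomial $q$ of degree at most $D$, put
$$[q]=\chi\,q(W)\phi^\flat+(1-\chi)\,q(W)\phi .$$
This function lies in the domain of $\Delta$, and $\|[1]\|\ge\frac12$. Write $|q|$ for the sum of the moduli of the coefficients of $q$. Apply \eqref{SHIFT} to $\phi-\phi^\flat$ at points of $\supp d\chi$. By \eqref{TRANSP}, for some $c_0>0$,
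\begin{equation}\label{QM}
\|(\Delta-\lambda^2)[q]\|+\|W[q]-[\zeta q]\|\le e^{-c_0\lambda}|q|,
\end{equation}
where $\zeta$ is the variable of $q$.

The $D+1$ vectors $\Pi[\zeta^k]$, $0\le k\le D$, are linearly dependent. So there is $q$ with $|q|=1$ and $\Pi[q]=0$, and then $\|[q]\|\le e^{-c_0\lambda}$ by \eqref{QM}. Factor
$$q=a\prod_{i=1}^n(\alpha_i\zeta-\beta_i),\qquad\max(|\alpha_i|,|\beta_i|)=1,\quad n\le D.$$
Then $|a|\ge2^{-D}$. Put $g_m=[\prod_{i\le m}(\alpha_i\zeta-\beta_i)]$ and $\epsilon=e^{-c_0\lambda/4D}$. For large $\lambda$ we have $\|g_0\|\ge\frac12$ and $\|g_n\|\le2^De^{-c_0\lambda}<\frac12\epsilon^n$.

Let $m$ be the first index with $\|g_{m+1}\|\le\epsilon\|g_m\|$. Then $\|g_m\|\ge\frac12e^{-c_0\lambda/4}$, which dominates the errors in \eqref{QM}. With $g=g_m/\|g_m\|$ and $(\alpha,\beta)=(\alpha_{m+1},\beta_{m+1})$, we get
$$\|(\alpha W-\beta)g\|\le2\epsilon,\qquad\|(\Delta-\lambda^2)g\|\le\epsilon .$$

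For $\xi\in\R^2$ and $g\in H^1(X)$ we have the identity
\begin{equation}\label{ID}
\|(\lambda W-\xi_1-i\xi_2)g\|=\|(\nabla-i\xi)g\| .
\end{equation}
Indeed, the operators $-i\partial_k-\xi_k$ commute and are symmetric on $C_c^\infty(X\setminus\Sigma)$, which is dense in $H^1$. Taking $\xi=0$ gives $\|Wg\|=1+O(\epsilon)$. Hence $|\alpha|$ and $|\beta|$ are $1+O(\epsilon)$. Now take $\xi_1+i\xi_2=\lambda\beta/\alpha$. Then $|\xi|\sim\lambda$ and
$$\|(\nabla-i\xi)g\|\le C\lambda\epsilon .$$

Since $\big|\nabla|g|\big|\le|(\nabla-i\xi)g|$, Poincar\'e's inequality shows that $|g|$ is $L^2$-close to the constant $\operatorname{Area}(X)^{-1/2}$. Let $\sigma$ be a loop in $X\setminus\Sigma$, based at $x_0$, with period $v$. For $y$ in a small fixed disc, integration along the translated loop gives
$$|g(x_0+y)|\,|e^{i\xi\cdot v}-1|\le\int_{\sigma+y}|(\nabla-i\xi)g| .$$
Integrating in $y$, we obtain $|e^{i\xi\cdot v}-1|\le C_\sigma\lambda\epsilon$. As $\epsilon\le\exp(-c\lambda^{1/21})$, this is \eqref{DIO}.
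\end{proof}

\section{Proof of Theorems \ref{POLY} and \ref{FLAT}}

\begin{proof}[Proof of Theorem \ref{FLAT}]
Suppose that \eqref{LAW} fails. By the Poincar\'e--Lelong formula the first limit implies the second, so the first fails. The functions $\lambda_j^{-1}\log|\phi_j^\C|$ are plurisubharmonic and locally bounded above. By \cite[Theorem 4.1.9]{H1}, a subsequence either tends to $-\infty$ locally uniformly, or converges in $L^1_{\rm loc}$ to a function $u\le|y|$ which is not almost everywhere equal to $|y|$. In both cases $F\neq\emptyset$ for this subsequence.

If $H$ is infinite, this contradicts Lemmas \ref{ALL} and \ref{INF}. If $H$ is finite, lift the eigenfunctions to $Y$. The lifted sequence has free vectors, so Lemmas \ref{ALL} and \ref{FIN}, applied on $Y$, give \eqref{DIO}. This proves (2).

To finish (1), let $|H|=N\notin\{1,2,3,4,6\}$ be finite. The group $\Lambda$ is nonzero, since otherwise the developing map would be a nonconstant holomorphic function on the compact surface $Y$. The deck group shows that $\Lambda$ is invariant under rotation by $2\pi/N$. Hence $\Lambda$ spans $\R^2$, and $\tau\Lambda\subset\Lambda$ for $\tau=2\cos(2\pi/N)$. This number is algebraic and irrational.

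Fix $v\in\Lambda$ and apply \eqref{DIO} to $v$ and $\tau v$. Let $n_k$ be the integer nearest to $\xi_k\cdot v/2\pi$. Then
$$|n_k|\le C|\xi_k|,\qquad\dist(\tau n_k,\Z)\le C\exp(-c|\xi_k|^{1/21}).$$
By Liouville's inequality, $n_k=0$ for large $k$. So $\xi_k\cdot v\to0$ for every $v\in\Lambda$, which contradicts $|\xi_k|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{POLY} and Corollary \ref{TRI}]
Let $X$ be the double of $P$. Dirichlet and Neumann eigenfunctions extend to $X$ by odd and even reflection. The surface $X$ is a sphere with cone angles $2\alpha_i$, where the $\alpha_i$ are the angles of $P$. Thus $H$ is generated by the rotations through $2\alpha_i$. Its order divides $4$ exactly when all $\alpha_i\in\frac\pi4\Z$, and divides $6$ exactly when all $\alpha_i\in\frac\pi6\Z$. So Theorem \ref{FLAT}(1) applies. The triangles excluded by the angle condition are the four listed, and for these \eqref{LAW} fails by \S\ref{EX}.
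\end{proof}

\begin{proof}[Proof of Corollary \ref{REAL}]
Put $\tilde f=f(x)\chi(|y|)$, where $\chi\ge0$ equals $1$ near $0$ and $\tilde f$ is supported in $P_\C$. Parametrize complexified lines by $b\,\omega_\theta^\perp+(t+is)\omega_\theta$, with $0\le\theta<\pi$. Real zeros are among the complex ones. So Crofton's formula, together with the Poincar\'e--Lelong formula on each line, gives
$$\int_{\{\phi_j=0\}}f\,d\mathcal H^1\le\frac12\int_0^\pi\!\!\int\Big(\frac1{2\pi}\iint\log|\phi_j^\C|\;(\partial_t^2+\partial_s^2)\tilde f\,dt\,ds\Big)db\,d\theta .$$
Here $dt\,ds\,db\,d\theta=|y|^{-1}dx\,dy$, and $|y|^{-1}\in L^{3/2}_{\rm loc}$. Convergence of plurisubharmonic functions in $L^1_{\rm loc}$ implies convergence in $L^3_{\rm loc}$ \cite[Chapter 4]{H2}. After division by $\lambda_j$ we may therefore replace $\lambda_j^{-1}\log|\phi_j^\C|$ by $|s|$ in the limit. The inner expression becomes $\frac1\pi\int f\,dt$, and the right side tends to $\frac12\int f\,dx$.
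\end{proof}

\subsection{Final remarks}

\noindent{\bf (i)} Theorem \ref{FLAT}(2) also settles many polygons with crystallographic angles. The argument above proves \eqref{LAW} whenever $\Lambda$ contains two independent vectors $v_1,v_2$ together with multiples $\tau_1v_1,\tau_2v_2$, where $\tau_1,\tau_2$ are irrational and are not Liouville numbers.

\medskip
\noindent{\bf (ii)} Theorem \ref{FLAT} applies as it stands to surfaces of convex polyhedra and to doubles of polygons with holes. Each order in $\{1,2,3,4,6\}$ must be excluded from part (1), since quotients of flat tori by rotations of these orders carry trigonometric eigenfunctions.

\end{document}
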